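\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\D}{{\cal D}}

\begin{document}

\title{A short proof of coupling constant metamorphosis for $N$th order quantum symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalnins, Miller and Post showed that an $N$th order symmetry of $H+\alpha U$, polynomial in $\alpha$, determines a symmetry of $\tilde H=U^{-1}(H+b)$. We prove this without recurrence relations or commutator expansions. When $\alpha$ acts on operators as right multiplication by $-\tilde H$, the solutions of the original Schr\"odinger equation are exactly the symmetries of $\tilde H$. The identity operator is a solution, and a symmetry takes solutions to solutions. The same action shows that the transform respects products and formal adjoints.
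\end{abstract}

\section{Introduction}
Coupling constant metamorphosis (CCM), \cite{HGDR}, and the St\"ackel transform, \cite{BKM}, exchange a coupling constant with the energy. In this way they carry integrable and superintegrable systems from one manifold to another. Classically, one substitutes a function on phase space for the coupling constant. In quantum mechanics one must substitute an operator that need not commute with the other terms, and it is less clear that a symmetry results. That it does, for every order $N$, is the main theorem of Kalnins, Miller and Post, \cite[Theorem 8]{KMP}. Post and Winternitz, \cite[Theorem 2]{PW}, gave a compact version of the proof and added that self- and skew-adjointness are preserved in all orders. For a survey see \cite[Section 8.4]{MPW}.

The proofs in \cite{KMP,PW}, the simplest known to us, have three steps. The symmetry condition is split into a recurrence relating the commutators of consecutive coefficients with $H$ and $U$. The commutator of each coefficient with the new Hamiltonian is expanded by the rules for products and inverses. Finally the sum is reindexed so that the recurrence cancels it. We replace all three steps by the fact that left and right multiplications commute.

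The device is an old one in matrix theory. Substituting a matrix on the right of a matrix polynomial underlies the generalized B\'ezout theorem, a standard proof of the Cayley--Hamilton theorem, and the proof that $A$ and $B$ are similar when $t-A$ and $t-B$ are equivalent, \cite[Chapters IV, VI]{Gant}. The last result is treated over arbitrary rings in \cite{Grin}. The related idea of working modulo left multiples of the Hamiltonian is used for conformal symmetries in \cite{KKMP}. Our contribution is the observation that this device makes quantum CCM immediate. No result from these sources is assumed below.

We now fix notation. Let $H=H_0+V({\bf x})$, where $H_0$ is the Laplace--Beltrami operator of a metric $g$ in $n$ dimensions. Let $b$ be a constant and $U({\bf x})$ a function, and work on a region where $U\ne0$. Set
\[ \tilde H=U^{-1}(H+b),\qquad P=H+b+\alpha U .\]
For $n=2$, the case treated in \cite{KMP}, $\tilde H$ is a Schr\"odinger operator for the metric $Ug$. We write $\D$ for the algebra of differential operators on the region and $\D[\alpha]$ for the polynomials over $\D$ in the central variable $\alpha$. A {\bf symmetry} of $H+\alpha U$ will be an element $K\in\D[\alpha]$ that commutes with $H+\alpha U$, or equivalently with $P$. Since the commutator is a polynomial, it is enough that it vanish for all $\alpha$ near $0$. If $K_m\in\D$ has order at most $m$, its {\bf symbol} ${\cal K}_m$ is obtained by keeping the terms of order $m$ and replacing each $\partial_i$ by $p_i$. Symbols multiply under composition, and the symbol of $H$ is ${\cal H}_0=\sum g^{ij}p_ip_j$.

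Section 2 contains the whole proof of the theorem. Section 3 draws consequences for the symmetry algebra.

\section{$N$th order operator symmetries}
Let $\D[\alpha]$ act on $\D$, with operators multiplying on the left and $\alpha$ multiplying by $-\tilde H$ on the right. Thus for $F=\sum_j\alpha^jA_j$ and $X\in\D$ we set
\[ F\cdot X=\sum_j A_j\,X\,(-\tilde H)^j .\]
Left and right multiplications commute, so $(FG)\cdot X=F\cdot(G\cdot X)$. The {\bf transform} of $F$ is $\tilde F=F\cdot1$, where $1$ is the identity operator.

\begin{theorem}\label{main}
Let $K=\sum_{j=0}^{[N/2]}\alpha^jK_{N-2j}$ be a symmetry of $H+\alpha U$, where $K_m\in\D$ has order at most $m$. Then
\[ \tilde K=\sum_{j=0}^{[N/2]}(-1)^jK_{N-2j}\left(U^{-1}(H+b)\right)^j \]
commutes with $\tilde H$. It has order at most $N$, and its $N$th order symbol is
\begin{equation}\label{symbol}
\sum_{j=0}^{[N/2]}{\cal K}_{N-2j}\left(-{\cal H}_0/U\right)^j .
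\end{equation}
\end{theorem}

\medskip\noindent PROOF: For every $X\in\D$ we have $P\cdot X=U\tilde HX-UX\tilde H=U[\tilde H,X]$. In particular $P\cdot1=0$. Since $PK=KP$,
\begin{equation}\label{proof}
U[\tilde H,\tilde K]=P\cdot(K\cdot1)=K\cdot(P\cdot1)=0 .
\end{equation}
The $j$th term of $\tilde K$ has order at most $(N-2j)+2j=N$, and its symbol is the $j$th term of (\ref{symbol}). Q.E.D.

\medskip
This is Theorem 8 of \cite{KMP}, without the assumptions that $n=2$, that $N\ge2$ and that $K$ is self- or skew-adjoint.

Note that the order of $\tilde K$ equals $N$ if and only if (\ref{symbol}) is not identically zero. This holds whenever ${\cal K}_N$ is not a multiple of ${\cal H}_0$, since all the other terms of (\ref{symbol}) are. Some such condition is needed: $K=H+\alpha U$ is a self-adjoint 2nd order symmetry, and its transform is the constant $-b$. So in general the words ``$N$th order'' in the conclusion of \cite[Theorem 8]{KMP} must be read as ``of order at most $N$''.

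\begin{example}
(The 9-1 oscillator, from \cite{KMP}) Take $H=\partial_{11}+\partial_{22}$ and $U=9x_1^2+x_2^2+c$. With $\{A,B\}=AB+BA$, the system $H+\alpha U$ has the symmetry $K_3+\alpha K_1$, where
\[ K_3=\{x_1\partial_2-x_2\partial_1,\partial_{22}\},\qquad
K_1=\tfrac13\{x_2^3,\partial_1\}-3\{x_1x_2^2,\partial_2\}. \]
Hence $K_3-K_1\tilde H$ commutes with $\tilde H$. Its order is exactly 3, because $p_1^2+p_2^2$ does not divide ${\cal K}_3=2(x_1p_2-x_2p_1)p_2^2$.
\end{example}

\section{The symmetry algebra}
The orders of the coefficients play no part in (\ref{proof}). Therefore $[\tilde H,\tilde K]=0$ for every symmetry $K\in\D[\alpha]$, and we can study the transform on the whole algebra of such symmetries.

\subsection{Products}
\begin{corollary}
The map $K\mapsto\tilde K$ is an algebra homomorphism from the symmetries of $H+\alpha U$ to the operators commuting with $\tilde H$. It takes $\alpha$ to $-\tilde H$ and $H+\alpha U$ to $-b$.
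\end{corollary}

\medskip\noindent PROOF: Linearity and the two values are clear from the definition. If $X$ commutes with $\tilde H$ then $K\cdot X=\tilde KX$. For a symmetry $L$ we may take $X=\tilde L$, so $\widetilde{KL}=K\cdot(L\cdot1)=\tilde K\tilde L$. Q.E.D.

\medskip
Thus every polynomial structure relation among the original symmetries holds for their transforms, once these two substitutions are made.

\subsection{Formal adjoints}
Let $A^*$ be the formal adjoint of $A$ for the bilinear form $\int f_1f_2\,d\mu$, where $d\mu$ is the volume element of $g$. We extend it to $\D[\alpha]$ by $\alpha^*=\alpha$, so that $P^*=P$. The formal adjoint for the new weight $U\,d\mu$ is $A^\dagger=U^{-1}A^*U$. The next result recovers the supplement of Post and Winternitz, \cite{PW}, again without the recurrence.

\begin{corollary}
For every symmetry $K$ of $H+\alpha U$ we have $\widetilde{K^*}=\tilde K^\dagger$. In particular, if $K^*=\pm K$ then $\tilde K^\dagger=\pm\tilde K$.
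\end{corollary}

\medskip\noindent PROOF: Each $\alpha^j-(-\tilde H)^j$ is a left multiple of $\alpha+\tilde H=U^{-1}P$, so $K=QP+\tilde K$ for some $Q\in\D[\alpha]$. Since $\tilde K$ commutes with $U^{-1}P$,
\[ KP=PK=(PQ+U\tilde KU^{-1})P .\]
We may cancel $P$, because its leading coefficient in $\alpha$ is the invertible operator $U$. Taking adjoints then gives $K^*=Q^*P+\tilde K^\dagger$. Now let both sides act on $1$ and use $P\cdot1=0$. Q.E.D.

\section{Conclusions and outlook}
Quantum CCM is an instance of the rule that a symmetry maps solutions to solutions. The equation is $(H+b+\alpha U)\cdot X=0$ for an unknown operator $X$, and the solution one starts from is $X=1$. Identity (\ref{proof}) holds in any associative algebra with unit in which $U$ is invertible. It therefore applies equally to Hamiltonians with magnetic terms, to matrix Hamiltonians and to difference operators.

As in \cite[Theorem 8]{KMP}, polynomial dependence on the coupling constant is a hypothesis. Whether the symmetries of a given superintegrable system can be chosen in this form is a separate question, which the argument does not address.

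\end{document}
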